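\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Supp}{\mathrm{Supp}}
\newcommand{\tC}{\tilde{C}}
\newcommand{\WS}{\mathcal{Z}}
\newcommand{\Qf}{Q^{(n)}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[The symplectic affine Grassmannian by interpolation]
{Schubert polynomials for the symplectic affine Grassmannian by interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lam, Schilling and Shimozono identified the integral homology and
cohomology of the affine Grassmannian of $Sp_{2n}(\C)$ with dual Hopf
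algebras built from Schur's $P$- and $Q$-functions, and the cohomology
Schubert classes with affine Stanley symmetric functions. We give a
short proof. The homology Pieri rule, the relations among the special
classes and their coproduct all follow from one explicit polynomial
that interpolates $2n+1$ translations in the affine nilHecke ring.
\end{abstract}

\maketitle

\section{Introduction}

Fix $n\ge1$ and let $\Gr$ be the affine Grassmannian of $Sp_{2n}(\C)$.
The integral homology and cohomology of $\Gr$ have dual Schubert bases
$\{\xi_w\}$ and $\{\xi^w\}$. They are also dual Hopf algebras, because
$\Gr$ has the homotopy type of the based loop group of $Sp(n)$. Lam,
Schilling and Shimozono \cite{LSS} described both structures by
symmetric functions. We give a new proof of their theorem.

Their proof needs three facts about the special Schubert classes. The
expansion of these classes in the nilCoxeter algebra is found by
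classifying Bruhat covers and summing coroots case by case
\cite[\S6]{LSS}. Their quadratic relations are then computed from this
expansion \cite[\S5.2]{LSS}. Their coproduct is found by a long
cancellation in a signed sum over tuples of subwords \cite[\S7]{LSS}.

We obtain all three from one identity, by keeping the equivariant
parameters $a_1,\dots,a_n$ until the end. We write down a polynomial
$F(u)$ of degree $2n$, with coefficients in the nilHecke ring, whose
values at $0,\pm a_1,\dots,\pm a_n$ are translations
(Theorem~\ref{T:F}). Translations commute with scalars, come in inverse
pairs, and are group-like. Interpolation transfers these properties to
$F(u)$, and at $a=0$ they become the three facts.

\subsection{Peterson's theorem and other inputs}
Like \cite{LSS}, we start from Peterson's theorem \cite{Pe,Lam}, which
places the equivariant homology of any affine Grassmannian inside the
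nilHecke ring of Kostant and Kumar \cite{KK}. The only other inputs to
the main theorem are Bott's formula for the Betti numbers of $\Gr$ and
textbook facts about Coxeter groups and $Q$-functions. No result of
\cite{LSS} is assumed.

\subsection{Earlier work}
The theorem for $SL_n$ is due to Lam \cite{Lam}, and Pon \cite{Pon}
carried the approach of \cite{LSS} over to the orthogonal groups.

Our method is closest to equivariant work in type $A$. Lam and
Shimozono \cite{LS2} expressed the special classes through
translations, and found product formulas for the nilHecke coefficients
of those translations. Brahma \cite{Br} recently treated equivariant
$K$-homology in type $A$ using Lagrange interpolation, left and right
labels on the edges of the support, and products that split at an
interpolation point. All three devices have counterparts below.

In type $C$, Ikeda, Iwao and Shimozono \cite{IIS} realized equivariant
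homology over $\C$ by symmetric functions. There a translation becomes
the value at $u=\pm a_k$ of the series $Q(u)$ in \eqref{E:Q}, and they
observe that $Q(u)Q(-u)=1$ gives quadratic relations. Our equation
\eqref{E:Newton} is a truncated nilHecke version of their expansion of
$Q(u)$ in special classes. What we add is the closed formula for $F(u)$
in the nilHecke basis, and the deduction of the theorem of \cite{LSS}
from it. The surjectivity argument in section~\ref{SS:main} is taken
from \cite{LSS}.

\subsection{The Hopf algebras}
Let $P_r$ and $Q_r=2P_r$ be Schur's one-row functions. The rings
$\Gamma_*=\Z[P_1,P_2,\dots]$ and $\Gamma^*=\Z[Q_1,Q_2,\dots]$ are dual
graded Hopf algebras. Put $\Gamma_{(n)}=\Z[P_1,\dots,P_{2n}]$, and let
$\Gamma^{(n)}$ be the quotient of $\Gamma^*$ by the annihilator of
$\Gamma_{(n)}$. Concretely, $\Gamma^{(n)}$ is obtained from $\Gamma^*$
by discarding all monomials in which some exponent exceeds $2n$; see
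section~\ref{S:sym}.

\subsection{Special classes and Zee-s}
Let $\tC_n=\langle s_0,\dots,s_n\rangle$ be the affine Weyl group and
$C_n=\langle s_1,\dots,s_n\rangle$. Schubert classes are indexed by the
set $\tC_n^0$ of \emph{Grassmannian} elements, those that are shortest
in their coset $wC_n$. Consider the two-sided infinite word of period
$2n$
\[
 \Pi=\cdots\,0\;1\cdots(n-1)\;n\;(n-1)\cdots1\;0\;1\cdots .
\]
A \emph{segment} is a finite string of consecutive letters of $\Pi$,
and a \emph{period} is a segment of length $2n$. For $r\ge1$ let
$\rho_r\in\tC_n$ be the product of the segment of length $r$ that ends
in $0$, and put $\rho_0=1$. The \emph{special classes} are
$\xi_{\rho_1},\dots,\xi_{\rho_{2n}}$.

Let $\WS$ be the set of elements having a reduced word that is a
subword of a period. These are the Zee-s of \cite{LSS}. Write
$\Supp(w)\subset[0,n]$ for the set of letters in a reduced word of $w$,
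and $c(w)$ for the number of maximal intervals in $\Supp(w)$. Thus
$c(1)=0$.

\begin{example}
For $n=2$ the periods are $0121$, $1210$, $2101$, $1012$, and $\WS$ has
$19$ elements. They appear in Appendix~\ref{S:data}.
\end{example}

\subsection{Schubert polynomials}
The type $C$ affine Stanley symmetric function of $w\in\tC_n$ is
\begin{equation}\label{E:Stanley}
 \Qf_w=\sum\ \prod_{i\ge1}2^{c(v_i)}y_i^{\ell(v_i)},
\end{equation}
summed over all sequences $v_1,v_2,\ldots\in\WS$ with
$v_1v_2\cdots=w$ and $\sum_i\ell(v_i)=\ell(w)$. The main theorem is the
following.

\begin{thm}[{\cite[Theorem 1.3]{LSS}}]\label{T:main}
There are mutually dual isomorphisms of Hopf algebras
\[
 \Phi:\Gamma_{(n)}\to H_*(\Gr),\qquad \Psi:H^*(\Gr)\to\Gamma^{(n)}
\]
with $\Phi(P_r)=\xi_{\rho_r}$ for $1\le r\le 2n$ and
$\Psi(\xi^w)=\Qf_w$ for $w\in\tC_n^0$.
\end{thm}

\subsection{Pieri rule and positivity}
The two companion theorems of \cite{LSS} come out of the same argument.
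For the positivity assertions we rely, as \cite{LSS} does, on general
positivity theorems from geometry.

\begin{thm}[{\cite[Theorems 1.2 and 1.4]{LSS}}]\label{T:more}\
\begin{enumerate}
\item For $1\le r\le2n$ and $w\in\tC_n^0$ we have
$\xi_{\rho_r}\xi_w=\sum_v2^{c(v)-1}\xi_{vw}$, summed over $v\in\WS$
with $\ell(v)=r$, $\ell(vw)=r+\ell(w)$ and $vw\in\tC_n^0$.
\item For every $w\in\tC_n$, the series $\Qf_w$ is symmetric and lies in
$\Gamma^{(n)}$. It is a nonnegative combination of the basis
$\{\Qf_v\mid v\in\tC_n^0\}$, and this basis has nonnegative product and
coproduct structure constants.
\end{enumerate}
\end{thm}

\subsection{Organization}
Sections~\ref{S:sym}--\ref{S:nil} collect what we need about symmetric
functions, $\tC_n$ and the nilHecke ring. Section~\ref{S:main} defines
$F(u)$ and deduces Theorems~\ref{T:main} and~\ref{T:more} from
Theorem~\ref{T:F}. That theorem is proved in section~\ref{S:Z}.

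\section{Symmetric functions}\label{S:sym}

The standard facts in this section are in \cite[III.8]{Mac}.

\subsection{The homology side}
The series
\begin{equation}\label{E:Q}
 Q(u)=\prod_{i\ge1}\frac{1+uy_i}{1-uy_i}=1+2\sum_{r\ge1}P_ru^r
\end{equation}
satisfies $Q(u)Q(-u)=1$ and $\Delta Q(u)=Q(u)\otimes Q(u)$. Taking the
coefficients of $u^{2m}$ and $u^r$, and dividing by $4$ and $2$
respectively, gives
\begin{align}
 P_{2m}&=\sum_{0<i<2m}(-1)^{i-1}P_iP_{2m-i},\label{E:rel}\\
 \Delta P_r&=P_r\otimes1+1\otimes P_r+2\sum_{0<i<r}P_i\otimes P_{r-i}.
 \label{E:cop}
\end{align}
The $P_r$ with $r$ odd are algebraically independent. Hence $\Gamma_*$
is the polynomial ring on them, and $\Gamma_{(n)}$ is the polynomial
ring on $P_1,P_3,\dots,P_{2n-1}$. In particular $\Gamma_{(n)}$ is a
direct summand of $\Gamma_*$, so $\Gamma^{(n)}$ is its graded dual over
$\Z$.

\subsection{The cohomology side}
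For a partition $\la$ put $M_\la=2^{\ell(\la)}m_\la$, where $m_\la$ is
the monomial symmetric function and $\ell(\la)$ is the number of parts.
By \eqref{E:Q}, $Q_r=\sum_{|\la|=r}M_\la$. The perfect pairing
$[\cdot,\cdot]:\Gamma_*\times\Gamma^*\to\Z$ has reproducing kernel
\[
 \prod_{i,j}\frac{1+x_iy_j}{1-x_iy_j}
 =\sum_\la (P_{\la_1}P_{\la_2}\cdots)(x)\,M_\la(y).
\]
So every $g\in\Gamma^*$ equals
$\sum_\la[P_{\la_1}P_{\la_2}\cdots,g]\,M_\la$. It follows that $g$
annihilates $\Gamma_{(n)}$ exactly when no $M_\la$ with $\la_1\le2n$
occurs in $g$. We may therefore identify each $g\in\Gamma^{(n)}$ with
the truncated series
\begin{equation}\label{E:trunc}
 g=\sum_{\la_1\le2n}[P_{\la_1}P_{\la_2}\cdots,g]\,M_\la .
\end{equation}
This is the sense in which \eqref{E:Stanley} will define an element of
$\Gamma^{(n)}$.

\section{The affine Weyl group}\label{S:Weyl}

\subsection{Translations}
The Coxeter group $\tC_n$ acts faithfully on
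$\Z^n=\bigoplus_k\Z e_k$. The generator $s_0$ sends $x_1$ to $1-x_1$,
the generator $s_i$ exchanges $x_i$ and $x_{i+1}$ for $0<i<n$, and $s_n$
negates $x_n$. The stabilizer of the origin is $C_n$. For $1\le k\le n$
put
\[
 V_k=s_{k-1}\cdots s_1s_0s_1\cdots s_{k-1},\qquad
 \La_k=s_k\cdots s_{n-1}s_ns_{n-1}\cdots s_k .
\]
These act by $x_k\mapsto1-x_k$ and $x_k\mapsto-x_k$. Thus
\[
 \tau_k=V_k\La_k\qquad\text{and}\qquad\tau_k^{-1}=\La_kV_k
\]
are the translations by $e_k$ and $-e_k$. The $2n$ words just displayed
for the $\tau_k^{\pm1}$ are exactly the periods of $\Pi$.

\subsection{Reduced words}
We use the subword property of the Bruhat order: given a reduced word
for $w$, the elements $x\le w$ are the products of its subwords, and
each of them is the product of a reduced subword \cite[\S2.2]{BB}.

Adjacent letters of $\Pi$ differ by $1$. Its only segments of the form
$iji$ are $101$ and $(n-1)n(n-1)$ when $n\ge2$, and there is no braid
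relation when $n=1$. So no braid or commutation move applies to a
segment. By Tits' theorem \cite[\S3.3]{BB}, \emph{each segment is the
unique reduced word of its product}. Hence every $\rho_r$ is
Grassmannian of length $r$, and
\[
 \WS=\{w\mid w\le\tau_k\text{ or }w\le\tau_k^{-1}\text{ for some }k\}.
\]

\begin{lem}\label{L:Grass}
The Grassmannian elements of $\WS$ are $\rho_0,\rho_1,\dots,\rho_{2n}$.
\end{lem}

\begin{proof}
A period contains only one $0$, so each $w\in\WS$ sends the origin into
$\{0,\pm e_1,\dots,\pm e_n\}$. Thus $\WS$ meets at most $2n+1$ cosets
$wC_n$. Each coset has one Grassmannian element, and the $2n+1$ listed
elements lie in $\WS$.
\end{proof}

Finally we need Bott's formula (\cite{Bo}; see \cite[\S8.9]{Hu}), which
for the exponents $1,3,\dots,2n-1$ of $C_n$ reads
\begin{equation}\label{E:Bott}
 \sum_{w\in\tC_n^0}q^{\ell(w)}=\prod_{i=1}^n\frac1{1-q^{2i-1}}.
\end{equation}

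\section{The nilHecke ring and the homology of $\Gr$}\label{S:nil}

\subsection{The nilHecke ring}
Let $S=\Z[a_1,\dots,a_n]$ be the equivariant cohomology of a point for a
maximal torus. The group $\tC_n$ acts on $S$ through its linear part:
$s_0$ negates $a_1$, $s_n$ negates $a_n$, and $s_i$ exchanges $a_i$ and
$a_{i+1}$ for $0<i<n$. So $V_k$ and $\La_k$ negate $a_k$ and fix the
other variables, while translations act trivially. The simple roots are
\[
 \alpha_0=-2a_1,\qquad \alpha_i=a_i-a_{i+1}\quad(0<i<n),\qquad
 \alpha_n=2a_n .
\]

The nilCoxeter algebra $\A_0$ has $\Z$-basis $\{A_w\mid w\in\tC_n\}$.
The product $A_vA_w$ is $A_{vw}$ if $\ell(vw)=\ell(v)+\ell(w)$ and is
zero otherwise. Write $A_i=A_{s_i}$. The nilHecke ring $\A$ is generated
by $S$ and $\A_0$ subject to
\[
 A_i\,g=s_i(g)A_i+\frac{g-s_i(g)}{\alpha_i}\qquad(g\in S).
\]
It is a free left $S$-module on the $A_w$, and we write $[A_w]z$ for the
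coefficient of $A_w$ in $z$. The group $\tC_n$ sits inside $\A$, with
\begin{equation}\label{E:rules}
 s_i=1-\alpha_iA_i,\qquad w\,g=w(g)\,w\qquad(w\in\tC_n,\ g\in S);
\end{equation}
see \cite[\S3.1]{Lam}. Let $\phi_0:S\to\Z$ set every $a_k$ to $0$.
Applied to coefficients, it gives a map $\phi_0:\A\to\A_0$.

\subsection{The Peterson subalgebra}
Let $\PP$ be the centralizer of $S$ in $\A$. By \eqref{E:rules} it
contains all translations.

\begin{thm}[{Peterson \cite{Pe}; \cite[\S4 and Theorem 5.5]{Lam}}]
\label{T:Pet}\
\begin{enumerate}
\item $\PP$ is a commutative Hopf algebra over $S$, isomorphic to the
equivariant homology of $\Gr$, and $\Delta(t)=t\otimes t$ for every
translation $t$.
\item The equivariant Schubert classes form an $S$-basis
$\{j_x\mid x\in\tC_n^0\}$ of $\PP$, with
$j_x\in A_x+\sum_{y\notin\tC_n^0}SA_y$.
\item The map $\epsilon:\PP\to H_*(\Gr)$ given by
$\sum g_xj_x\mapsto\sum\phi_0(g_x)\xi_x$ respects products and
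coproducts. The map $j_0:H_*(\Gr)\to\A_0$ given by
$\xi_x\mapsto\phi_0(j_x)$ is a ring homomorphism.
\end{enumerate}
\end{thm}

Note that $j_0\circ\epsilon=\phi_0$ on $\PP$. By (2), Schubert
expansions can be read off from Grassmannian terms: for $z\in\PP$,
$\xi\in H_*(\Gr)$ and $w\in\tC_n^0$,
\begin{equation}\label{E:read}
 z=\sum_{x\in\tC_n^0}([A_x]z)\,j_x,\qquad\qquad
 \langle\xi,\xi^w\rangle=[A_w]\,j_0(\xi).
\end{equation}

\section{Schubert polynomials for $H_*(\Gr)$ and $H^*(\Gr)$}\label{S:main}

\subsection{The interpolating polynomial}
For $w\in\tC_n$ define two subsets of $[1,n]$:
\[
 D(w)=\{k\mid s_ks_{k-1}\le w\},\qquad U(w)=\{k\mid s_{k-1}s_k\le w\}.
\]
They can be read from any reduced word of $w$. We have $k\in D(w)$ when
some $k$ stands to the left of some $k-1$, and $k\in U(w)$ when some
$k-1$ stands to the left of some $k$. Put
\begin{gather*}
 f_w(u)=(2u)^{c(w)}\prod_{k\in D(w)}(u-a_k)\prod_{k\in U(w)}(u+a_k),\\
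 F(u)=\sum_{w\in\WS}f_w(u)A_w .
\end{gather*}
Here $u$ is an indeterminate. When we substitute an element of $S$ for
$u$, it multiplies from the left.

\begin{thm}\label{T:F}
For $w\in\WS$, the polynomial $f_w(u)$ has degree $\ell(w)$. Moreover
\[
 F(0)=1,\qquad F(a_k)=\tau_k,\qquad F(-a_k)=\tau_k^{-1}
 \qquad(1\le k\le n).
\]
\end{thm}

The proof is in section~\ref{S:Z}.

\subsection{Expansion, relations and coproduct of the special classes}
Let
\[
 \Xi(u)=1+2\sum_{r=1}^{2n}\xi_{\rho_r}u^r\in H_*(\Gr)[u].
\]

\begin{prop}\label{P:three}
We have
\begin{align}
 j_0(\Xi(u))&=\sum_{w\in\WS}2^{c(w)}u^{\ell(w)}A_w,\label{E:A}\\
 \Xi(u)\,\Xi(-u)&\equiv1\pmod{u^{2n+1}},\label{E:B}\\
 \Delta\,\Xi(u)&\equiv\Xi(u)\otimes\Xi(u)\pmod{u^{2n+1}}.\label{E:C}
\end{align}
\end{prop}

\begin{proof}
Call $0,\pm a_1,\dots,\pm a_n$ the \emph{nodes}. Since $S$ is a domain,
a polynomial with coefficients in a free $S$-module that vanishes at all
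nodes is divisible by
\[
 N(u)=u\prod_{k=1}^n(u^2-a_k^2).
\]

Let $g\in S$. By Theorem~\ref{T:F}, the polynomial $F(u)g-gF(u)$ has
degree at most $2n$ and vanishes at all nodes. So it is zero, and
$F(u)\in\PP[u]$. Now \eqref{E:read} and Lemma~\ref{L:Grass} give
\begin{equation}\label{E:Newton}
 F(u)=\sum_{r=0}^{2n}f_{\rho_r}(u)\,j_{\rho_r}.
\end{equation}
For $w\in\WS$ we have $\phi_0(f_w(u))=2^{c(w)}u^{\ell(w)}$, by the
degree statement in Theorem~\ref{T:F}. Also $c(\rho_r)=1$ for $r\ge1$.
Hence $\epsilon(F(u))=\Xi(u)$, and \eqref{E:A} follows from
$j_0\circ\epsilon=\phi_0$.

By Theorems~\ref{T:F} and~\ref{T:Pet}(1), the polynomials
\[
 F(u)F(-u)-1\in\PP[u],\qquad
 \Delta F(u)-F(u)\otimes F(u)\in(\PP\otimes_S\PP)[u]
\]
vanish at all nodes, so they are divisible by $N(u)$. Apply $\epsilon$
and $\epsilon\otimes\epsilon$. Since $\phi_0(N(u))=u^{2n+1}$, we obtain
\eqref{E:B} and \eqref{E:C}.
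\end{proof}

\subsection{Proof of Theorem~\ref{T:main}}\label{SS:main}
We grade (co)homology by half the topological degree. As $H_*(\Gr)$ is
a free abelian group, \eqref{E:B} and \eqref{E:C} show that the
$\xi_{\rho_r}$ satisfy \eqref{E:rel} for $m\le n$ and \eqref{E:cop} for
$r\le2n$. Define a graded ring homomorphism
$\Phi:\Gamma_{(n)}\to H_*(\Gr)$ by $\Phi(P_r)=\xi_{\rho_r}$ for odd
$r<2n$. By \eqref{E:rel} and induction, this formula holds for all
$r\le2n$. By \eqref{E:cop}, $\Phi$ is a morphism of bialgebras, hence of
Hopf algebras. Let $\Psi:H^*(\Gr)\to\Gamma^{(n)}$ be the dual morphism.

We compute $\Psi$. Since $H_*(\Gr)$ is commutative,
\[
 \Xi(y_1)\Xi(y_2)\cdots
 =\sum_{\la_1\le2n}\Phi(P_{\la_1}P_{\la_2}\cdots)\,M_\la .
\]
On the other hand, \eqref{E:A} and the multiplication rule in $\A_0$
give
\begin{equation}\label{E:kernel}
 j_0\bigl(\Xi(y_1)\Xi(y_2)\cdots\bigr)=\sum_{w\in\tC_n}\Qf_w\,A_w .
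\end{equation}
For $w\in\tC_n^0$, equations \eqref{E:trunc}, \eqref{E:read} and
\eqref{E:kernel} therefore yield
\begin{equation}\label{E:Psi}
 \Psi(\xi^w)=\bigl\langle\Xi(y_1)\Xi(y_2)\cdots,\,\xi^w\bigr\rangle=\Qf_w .
\end{equation}

Next we show that $\Psi$ is onto. Let $r\ge1$ be arbitrary. Since
$\rho_r$ has only one reduced word, its length-additive factorizations
are the ways of cutting that word into segments. A nonempty segment has
connected support, and its product lies in $\WS$ exactly when its length
is at most $2n$. So
\[
 \Qf_{\rho_r}=\sum_{|\la|=r,\ \la_1\le2n}M_\la ,
\]
which is the image of $Q_r$ in $\Gamma^{(n)}$. These images generate the
ring $\Gamma^{(n)}$, so $\Psi$ is onto.

Finally, the right side of \eqref{E:Bott} is the Hilbert series of
$\Gamma_{(n)}$, and hence of $\Gamma^{(n)}$. In each degree $\Psi$ is
thus a surjection between free abelian groups of the same finite rank.
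So $\Psi$ is an isomorphism, and so is its dual $\Phi$. \qed

\subsection{Proof of Theorem~\ref{T:more}}
The $A_y$ with $y\notin\tC_n^0$ span the left ideal
$\sum_{i\ne0}\A_0A_i$. For $x,w\in\tC_n^0$, the elements
$j_0(\xi_x\xi_w)$ and $j_0(\xi_x)A_w$ therefore have the same
Grassmannian terms. Writing $j_x^v=[A_v]j_0(\xi_x)$, we get from
\eqref{E:read}
\begin{equation}\label{E:product}
 \xi_x\xi_w=\sum_vj_x^v\,\xi_{vw},
\end{equation}
summed over $v$ with $vw\in\tC_n^0$ and $\ell(vw)=\ell(v)+\ell(w)$.
Part (1) follows from this and \eqref{E:A}.

By \eqref{E:Psi},
$\Xi(y_1)\Xi(y_2)\cdots=\sum_{x\in\tC_n^0}\Qf_x\,\xi_x$. Apply $j_0$ and
compare with \eqref{E:kernel}. For every $w\in\tC_n$ this gives
\[
 \Qf_w=\sum_{x\in\tC_n^0}j_x^w\,\Qf_x\in\Gamma^{(n)}.
\]
The integers $j_x^w$ are nonnegative in every Lie type
(\cite{Pe,LS1}; see \cite[\S2.3]{LS2}). This gives the nonnegative
expansion and, by \eqref{E:product} and duality, the nonnegativity of
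the coproduct constants. The product constants are those of the
Schubert basis of $H^*(\Gr)$, which are nonnegative by \cite{KN}. \qed

\begin{remark}
The argument also determines the equivariant special classes. Put
$(b_1,\dots,b_{2n})=(a_1,\dots,a_n,-a_n,\dots,-a_1)$. Then
$f_{\rho_r}(u)=2u(u-b_1)\cdots(u-b_{r-1})$ for $1\le r\le2n$, so
\eqref{E:Newton} is a Newton interpolation formula. Its coefficients are
the divided differences
\[
 j_{\rho_r}=\sum_{1\ne w\in\WS}\Biggl(\,\sum_{i=1}^r
 \frac{f_w(b_i)}{2b_i\prod_{l\le r,\ l\ne i}(b_i-b_l)}\Biggr)A_w .
\]
\end{remark}

\section{Zee-s and translations}\label{S:Z}

It remains to prove Theorem~\ref{T:F}. We expand $V_k$ and $\La_k$ in
the basis $\{A_w\}$, decide which elements of $\WS$ lie below $\tau_k$,
and multiply.

A symmetry halves the work. Define $\sigma$ by $s_i\mapsto s_{n-i}$,
$A_i\mapsto A_{n-i}$ and $a_k\mapsto-a_{n+1-k}$. It sends $\alpha_i$ to
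$\alpha_{n-i}$ and is an involutive automorphism of $\A$. It exchanges
$V_k$ with $\La_{n+1-k}$, so it exchanges $\tau_k$ with
$\tau_{n+1-k}^{-1}$ and preserves $\WS$. We have $k\in D(w)$ if and only
if $n+1-k\in U(\sigma w)$. Hence, with $u$ fixed,
\begin{equation}\label{E:sigma}
 \sigma(f_w(u))=f_{\sigma w}(u),\qquad \sigma(F(u))=F(u).
\end{equation}

\subsection{Two reflections}
The next lemma evaluates a case of the formula of
Andersen--Jantzen--Soergel and Billey \cite{AJS,Bi}. It is an
equivariant version of the $V$-shaped products of Fomin and Kirillov
\cite{FK}. We prove it directly.

\begin{lem}\label{L:V}
For $1\le k\le n$ we have
\[
 V_k=\sum_{w\le V_k}f_w(a_k)A_w,\qquad
 \La_k=\sum_{w\le\La_k}f_w(-a_k)A_w ,
\]
and $\deg f_w=\ell(w)$ for every $w$ in these sums.
\end{lem}

\begin{proof}
By \eqref{E:sigma} it suffices to treat $V_k$. For $k=1$ the formula is
$s_0=1+2a_1A_0$. Assume the lemma for some $k<n$ and put $b=a_{k+1}$.
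Since $V_k$ negates $a_k$, the rules \eqref{E:rules} give
\[
 V_ks_k=V_k+(b+a_k)V_kA_k .
\]
Expand $V_k$ and multiply on the left by $s_k=1+(b-a_k)A_k$. For
$w\le V_k$ the coefficients of $f_w(u)$ involve only
$a_1,\dots,a_{k-1}$, so moving $s_k$ past $f_w(a_k)$ turns it into
$f_w(b)$. We obtain
\begin{multline}\label{E:step}
 V_{k+1}=\sum_{w\le V_k}f_w(b)\bigl(A_w+(b-a_k)A_kA_w\\
 +(b+a_k)A_wA_k+(b^2-a_k^2)A_kA_wA_k\bigr).
\end{multline}
The elements below $V_{k+1}=s_kV_ks_k$ are $w$, $s_kw$, $ws_k$ and
$s_kws_k$, for $w\le V_k$. Fix such a $w$. As $k\notin\Supp(w)$, both
$s_kw$ and $ws_k$ have length $\ell(w)+1$.

Suppose $k-1\notin\Supp(w)$. Then $s_k$ commutes with $w$, so we get
only the two elements $w$ and $s_kw$, and the bracket in \eqref{E:step}
is $A_w+2b\,A_{s_kw}$. The letter $k$ forms a new component of the
support, so $f_{s_kw}=2u\,f_w$.

Suppose $k-1\in\Supp(w)$. Then $k$ lies in $D(s_kw)$ but not in
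$D(ws_k)$, so $s_kw\ne ws_k$. By the exchange condition,
$\ell(s_kws_k)=\ell(w)+2$. The number of components does not change, and
\[
 f_{s_kw}=(u-a_k)f_w,\qquad f_{ws_k}=(u+a_k)f_w,\qquad
 f_{s_kws_k}=(u^2-a_k^2)f_w .
\]

In both cases the term of \eqref{E:step} indexed by $w$ is
$\sum_xf_x(b)A_x$, summed over the two or four elements $x$ obtained
from $w$, and $\deg f_x=\ell(x)$. No $x$ arises twice. Indeed, knowing
which of $\Supp(x)$, $D(x)$, $U(x)$ contain $k$ tells us which of the
listed forms $x$ has, and then $x$ determines $w$.
\end{proof}

\subsection{The elements below a translation}
The following statement is a form of the rotation of reduced words used
in \cite[\S6.2]{LSS} and \cite{LS2}.

\begin{lem}\label{L:cut}
An element $w\in\WS$ satisfies $w\le\tau_k$ if and only if
$k\notin D(w)$.
\end{lem}

\begin{proof}
In the word of $\tau_k=V_k\La_k$ no $k$ precedes a $k-1$. This proves
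``only if''.

Conversely, suppose $k\notin D(w)$. Choose a reduced word for $w$ inside
a period, say the word of $V_j\La_j$ or of $\La_jV_j$. No $k$ precedes a
$k-1$ in it, so its letters less than $k$ can be commuted to the left of
the others. Thus $w=xy$, where the letters less than $k$ form a reduced
word for $x$ and the remaining letters form one for $y$. We show that
$x\le V_k$. The same argument, transported by $\sigma$, gives
$y\le\La_k$, and then $w\le\tau_k$.

If $j\ge k$, the letters of the period that are less than $k$ spell
$V_k$, so $x\le V_k$.

If $j<k$, they spell $V_j$, preceded or followed by
$j\cdots(k-1)(k-1)\cdots j$. A reduced subword of the latter uses at
most one of its two middle letters. So $x$ is $x'x''$ or $x''x'$, with
$x'\le V_j$ and
\[
 x''\le s_j\cdots s_{k-1}\cdots s_j=s_{k-1}\cdots s_j\cdots s_{k-1}.
\]
Both expressions here are reduced words for the transposition of $x_j$
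and $x_k$. Using the second, write $x''=p\,s_j^{\,e}\,q$ with
$e\in\{0,1\}$, $p\le s_{k-1}\cdots s_{j+1}$ and
$q\le s_{j+1}\cdots s_{k-1}$. As $\Supp(x')\subset[0,j-1]$, the element
$x'$ commutes with $p$ and $q$. Hence $x$ is $p\,x's_j^{\,e}\,q$ or
$p\,s_j^{\,e}x'\,q$. Either is the product of a subword of
$V_k=s_{k-1}\cdots s_j\,V_j\,s_j\cdots s_{k-1}$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:F}}
We have $F(0)=1$ because $c(w)\ge1$ for $w\ne1$.

Fix $k$. The supports of $V_k$ and $\La_k$ are disjoint, so each
$w\le\tau_k$ is uniquely a product $xy$ with $x\le V_k$ and
$y\le\La_k$, and $\ell(xy)=\ell(x)+\ell(y)$. If $k-1\in\Supp(x)$ and
$k\in\Supp(y)$, then two components merge in $xy$, and $k$ lies in
$U(xy)$ but not in $D(xy)$. In that case
\[
 f_{xy}(u)=\frac{u+a_k}{2u}\,f_x(u)f_y(u).
\]
Otherwise $f_{xy}=f_xf_y$. In both cases
$f_{xy}(a_k)=f_x(a_k)f_y(a_k)$, and $\deg f_{xy}=\ell(xy)$ by
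Lemma~\ref{L:V}.

The coefficients of $f_y(u)$ involve only $a_{k+1},\dots,a_n$, so moving
$V_k$ past $f_y(-a_k)$ turns it into $f_y(a_k)$. Lemma~\ref{L:V} now
gives
\[
 \tau_k=V_k\sum_{y\le\La_k}f_y(-a_k)A_y
 =\sum_{x\le V_k}\sum_{y\le\La_k}f_x(a_k)f_y(a_k)A_{xy}
 =\sum_{w\le\tau_k}f_w(a_k)A_w .
\]
By Lemma~\ref{L:cut}, every other $w\in\WS$ has $k\in D(w)$, and hence
$f_w(a_k)=0$. Therefore $F(a_k)=\tau_k$.

This holds for all $k$. Applying $\sigma$ gives $F(-a_k)=\tau_k^{-1}$
for all $k$, and gives the degree statement for the elements below
$\tau_k^{-1}$. \qed

\appendix

\section{$F(u)$ for $n=2$}\label{S:data}

We index the $A_w$ by reduced words and abbreviate $p_k=u+a_k$ and
$m_k=u-a_k$. Then
\begin{align*}
 \frac{F(u)-1}{2u}={}&A_0+A_1+A_2\\
 &+p_1A_{01}+m_1A_{10}+p_2A_{12}+m_2A_{21}+2uA_{02}\\
 &+p_1m_1A_{101}+p_2m_2A_{121}\\
 &+p_1p_2A_{012}+m_1p_2A_{120}+p_1m_2A_{201}+m_1m_2A_{210}\\
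 &+p_2m_2\,(p_1A_{0121}+m_1A_{1210})+p_1m_1\,(p_2A_{1012}+m_2A_{2101}).
\end{align*}
At $u=a_1$ the terms containing $m_1$ vanish, and $F(a_1)$ is the
expansion of $\tau_1=s_0s_1s_2s_1$. At $a_1=a_2=0$ the coefficient of
$u^{r-1}$ on the right is $j_0(\xi_{\rho_r})$, in agreement with the
table in \cite[Appendix A]{LSS}.

\end{document}
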